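\documentclass[12pt]{amsart}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[The Elliott--Kish Mean-Value Theorem]{A Short Proof of the Elliott--Kish Mean-Value Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip6pt
\maketitle


\section{Introduction}

The Hecke eigenvalues $a_n$ of a Maass cusp form for $SL(2,\mathbb{Z})$ are real, and
\[
g(n)=\operatorname{sgn} a_n
\]
is a multiplicative function. Since many $a_n$ might vanish, the estimate $\sum_{n\le x}g(n)=o(x)$ does not show that the two signs are equally frequent. One needs a saving over $\sum_{n\le x}|g(n)|$.

Elliott and Kish \cite[Theorem 2]{EK} obtained such a saving for multiplicative functions whose absolute values on the primes are at most $\beta$ and, on average, at least $c>0$. Their bound is
\begin{equation}\label{EKbound}
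\sum_{n\le x}g(n)\ll\frac{x}{\log x}\prod_{p\le x}\Bigl(1+\frac{|g(p)|}{p}\Bigr)
\Bigl(e^{-\lambda c/(c+\beta)}+T^{-1/2}\Bigr),
\end{equation}
where $\lambda$ measures the distance of $g$ from the functions $|g(n)|n^{it}$ with $|t|\le T$. The exact hypotheses are given in \S\ref{sec2}. Their proof develops the method of Hal\'asz \cite{Hal}. It smooths the sum with the help of a sieve, estimates a mean square of a Dirichlet series on each of a family of vertical lines, integrates over the family, and then repeats the whole argument to remove a secondary error term. Further comparisons of a multiplicative function with a nonnegative majorant are due to Elliott \cite{Ell}, Mangerel \cite{Man} and Tenenbaum \cite{Ten}.

For functions with values in the unit disc, the shortest proof of a quantitative Hal\'asz theorem that we know is that of Granville, Harper and Soundararajan \cite{GHS1}. It combines a triple convolution, a truncated Perron formula, and a mean-value theorem for Dirichlet polynomials that rests on the Brun--Titchmarsh inequality. Their extension to divisor-bounded functions \cite{GHS2} also uses Shiu's theorem.

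None of this machinery is needed in the continuous model
\begin{equation}\label{model}
u\,m(u)=\int_0^u K(v)\,m(u-v)\,dv,\qquad K\text{ bounded},
\end{equation}
which goes back to Wirsing \cite{Wir}. There the analogue of Hal\'asz's theorem follows quickly from Plancherel's theorem, as Granville and Soundararajan \cite[Proposition 3.1]{GS} showed; the function field case \cite{GHS0} is similar. Their passage from integers to the model, \cite[Proposition 2]{GS}, concerns functions equal to $1$ on the small primes and has an error that grows with $u$, and they prove Hal\'asz's theorem for the integers by a separate argument.

The point of this paper is that \eqref{EKbound} can be proved directly from \eqref{model}. Suppose that we wish to save a factor $z$. We discard the primes up to $z$, and interpolate the sum of $g(p)\log p$ linearly between the powers of $1+1/z$. The mean value then satisfies \eqref{model} with $K\ll\log z$, up to an error that is admissible uniformly in $u$ (Lemma \ref{equation}). Two applications of this equation give the theorem. Each step loses at most a power of $\log z$, which \eqref{EKbound} easily absorbs. For the same reason a binomial coefficient can take the place of the sieve. There is no Perron formula, no family of lines and no iteration.

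We take only the following for granted: the estimates of Mertens,
\[
\sum_{p\le y}\frac1p=\log\log y+O(1),\qquad \sum_{p\le y}\frac{\log p}{p}\ll\log y,\qquad y\ge 3/2,
\]
with the consequent convergence of $\sum 1/(p\log p)$; and Plancherel's theorem, in the form
\begin{equation}\label{plancherel}
\|a*b\|_2\le\|a\|_2\,\sup_t|\widehat b(t)|,\qquad
\widehat b(t)=\int_{\mathbb R} b(u)e^{-itu}\,du,
\end{equation}
for $a\in L^2(\mathbb R)$ and $b\in L^1(\mathbb R)$. The proof occupies \S\ref{sec2}. In \S\ref{sec3} we return to the signs of the $a_n$.


\section{Multiplicative Functions}\label{sec2}

The argument yields a little more than \eqref{EKbound}, and we state it in that form.

\begin{theorem}\label{main}
Let $\beta,B,c,c_1,T$ be positive and $3/2\le Y\le x$. Suppose that a complex-valued multiplicative function $g$ satisfies
\begin{equation}\label{upper}
|g(p)|\le\beta\ \text{ for all primes }p,\qquad
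\sum_p\sum_{k\ge2}\frac{|g(p^k)|\log p^k}{p^k}\le B,
\end{equation}
\begin{equation}\label{lower}
\sum_{w<p\le x}\frac{|g(p)|-c}{p}\ge-c_1\qquad\text{for } Y\le w\le x.
\end{equation}
Put
\[
\lambda=\min_{|t|\le T}\sum_{Y<p\le x}\frac{|g(p)|-\Re g(p)p^{it}}{p},\qquad
z=3+\min(T,e^{\lambda}).
\]
Then
\[
\sum_{n\le x}g(n)\ll\frac{x}{\log x}\prod_{p\le x}\Bigl(1+\frac{|g(p)|}{p}\Bigr)\,
\frac{(\log z)^{2\beta+4}}{z},
\]
with an implied constant that depends only on $\beta,B,c,c_1$.
\end{theorem}

\noindent\emph{Remark}. This contains the theorem of Elliott and Kish with all its uniformity. Their hypotheses are \eqref{upper} and \eqref{lower}, except that $\log p^k$ is replaced by the larger quantity $(\log p^k)^{1+c\beta/(c+\beta)}$. Their conclusion is \eqref{EKbound}. To recover it, let $\theta=\max(1/2,\,c/(c+\beta))<1$. As $z$ exceeds $3$ and at least one of $e^\lambda$ and $T$,
\[
(\log z)^{2\beta+4}z^{-1}\ll z^{-\theta}\le e^{-\lambda c/(c+\beta)}+T^{-1/2}.
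\]

For the proof we may suppose that $g$ vanishes on the powers of primes greater than $x$. Write
\[
\ell=\log z>1,\qquad P(y)=\exp\Bigl(\sum_{p\le y}\frac{|g(p)|}{p}\Bigr),\qquad P=P(x).
\]
Then $P$ has the same order as the product in the theorem, and $P(z)\ll\ell^\beta$.

Like Elliott and Kish, we work with an exponentially multiplicative function. Let $f$ be multiplicative, with $f(p^k)=g(p)^k/k!$ for $p>z$ and $f(p^k)=0$ for $p\le z$, where $k\ge1$. Put
\[
M(y)=\sum_{n\le y}f(n),\qquad m(u)=e^{-u}M(e^u),
\]
so that $m(u)=0$ for $u<0$. Termwise integration gives the trivial bound
\begin{equation}\label{trivial}
\int_0^{\log y}|m(u)|\,du\le\sum_{n\le y}\frac{|f(n)|}{n}\le P(y)\le P,\qquad y\ge1.
\end{equation}
In particular $m\in L^1(\mathbb R)$.

Our first lemma is the familiar binomial coefficient argument for Chebyshev's upper bound, as in Erd\H{o}s \cite{Erd}, applied to a shorter interval.

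\begin{lemma}\label{binomial}
For $v\ge1$,
\[
\sum_{\substack{v<p\le v+v/z\\ p>z}}\log p\le\frac{5\ell v}{z}.
\]
\end{lemma}

\begin{proof}
The sum is empty unless $v>z/2$. In that case $a=\lfloor v\rfloor$ and $b=\lceil v/z\rceil$ satisfy $b\le a$ and $b\le3v/z$. Each prime counted lies in $(a,a+b]$ and so divides $\binom{a+b}{b}$. By the binomial theorem this coefficient is at most $z^b(1+1/z)^{a+b}$, whose logarithm is at most $b\ell+2v/z$.
\end{proof}

We can now derive the integral equation.

\begin{lemma}\label{equation}
There is a step function $K$ on $[0,\infty)$ such that $K(v)\ll\ell$ and
\[
u\,m(u)=\int_0^uK(v)\,m(u-v)\,dv+O(\ell P/z),
\]
uniformly for $u,v\ge0$.
\end{lemma}

\begin{proof}
If $p^k\,\|\,n$ then $f(p)f(n/p)=kf(n)$, so that
\[
f(n)\log n=\sum_{p\mid n}f(n/p)f(p)\log p.
\]
Add $f(n)\log(y/n)$ to both sides and sum over $n\le y$. This gives
\[
M(y)\log y=\sum_{n\le y}f(n)A(y/n),\qquad
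A(v)=\log v+\sum_{p\le v}f(p)\log p.
\]
Let $v_j=(1+1/z)^j$ for $j\ge0$, and let $A_0$ be the function that agrees with $A$ at these points and is linear between them. The interval $[v_j,v_{j+1}]$ has length $v_j/z$, and by Lemma \ref{binomial} the function $A$ varies on it by $O(\ell v_j/z)$. Hence
\[
A_0(1)=0,\qquad A_0'(v)\ll\ell,\qquad A(v)-A_0(v)\ll\ell v/z,
\]
where $A_0'$ is the right derivative. By \eqref{trivial}, replacing $A$ with $A_0$ changes the sum over $n$ by $O(y\ell P/z)$. The new sum is
\[
\sum_{n\le y}f(n)\int_1^{y/n}A_0'(s)\,ds=\int_1^yA_0'(s)M(y/s)\,ds.
\]
Divide by $y$, and set $y=e^u$, $s=e^v$, $K(v)=A_0'(e^v)$.
\end{proof}

The cancellation comes from a pointwise bound for the Fourier transform of $m$.

\begin{lemma}\label{fourier}
For all real $t$, $\ \widehat m(t)\ll\ell^\beta P/z$.
\end{lemma}

\begin{proof}
Integrating termwise,
\[
\widehat m(t)=\frac{F(t)}{1+it},\qquad
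F(t)=\sum_{n=1}^\infty\frac{f(n)}{n^{1+it}}=\exp\Bigl(\sum_{p>z}\frac{g(p)}{p^{1+it}}\Bigr).
\]
If $|t|>T$, use $|F(t)|\le P$ and $|1+it|\ge\max(1,T)\ge z/4$. If $|t|\le T$, restore the primes up to $z$ and apply the definition of $\lambda$ at $-t$:
\[
|F(t)|\le P(z)\exp\Bigl(\sum_{p\le x}\frac{\Re g(p)p^{-it}}{p}\Bigr)\le P(z)Pe^{-\lambda}.
\]
Here $P(z)\ll\ell^\beta$, and $e^\lambda\ge z/4$ because $\lambda\ge0$.
\end{proof}

The first use of the integral equation is the Plancherel argument of \cite[Proposition 3.1]{GS}, with a sharp cutoff in place of an exponential weight.

\begin{lemma}\label{block}
For all $U>0$,
\[
\int_{U/2}^U|m(u)|\,du\ll\ell^{\beta+1}P/z.
\]
\end{lemma}

\begin{proof}
Let $K_U$ equal $K$ on $[0,U]$ and vanish elsewhere, so that $\|K_U\|_2\ll\ell\sqrt U$. For $0\le u\le U$ the integral in Lemma \ref{equation} is $(K_U*m)(u)$. By the Cauchy--Schwarz inequality, \eqref{plancherel} and Lemma \ref{fourier},
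\[
\int_0^Uu|m(u)|\,du\ll\sqrt U\,\|K_U*m\|_2+U\ell P/z\ll U\ell^{\beta+1}P/z.\qedhere
\]
\end{proof}

As in \cite{GHS1}, such an estimate is needed only on the top few blocks, since the trivial bound serves for the rest. This is the only place where \eqref{lower} enters. The averaging over $t$ in the next proof is borrowed from \cite{EK}.

\begin{lemma}\label{initial}
Let $\varepsilon=z^{-1/c}$ and $w=\max(Y,x^\varepsilon)$. Then $P(w)\ll P/z$.
\end{lemma}

\begin{proof}
If $w=x^\varepsilon$, then \eqref{lower} and Mertens' estimate give
\[
\log\bigl(P/P(w)\bigr)\ge c\log(1/\varepsilon)-O(1)=\log z-O(1).
\]
Suppose that $w=Y$. We may assume $T\ge1$, as otherwise $z<4$. Then $\lambda$ is at most the average over $|t|\le1$ of the sum that defines it. The average of $p^{it}$ is $\sin(\log p)/\log p$, so
\[
\lambda\le\sum_{Y<p\le x}\frac{|g(p)|}{p}+\sum_p\frac{|g(p)|}{p\log p}
=\log\bigl(P/P(Y)\bigr)+O(1).
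\]
Thus $P(Y)\ll Pe^{-\lambda}\le4P/z$.
\end{proof}

Finally, one convolution restores both the small primes and the prime powers.

\begin{lemma}\label{convolution}
We have $g(n)=\sum_{d\mid n}h(d)f(n/d)$, where
\[
\sum_{d=1}^\infty\frac{|h(d)|\log(ed)}{d}\ll\ell^{\beta+1}.
\]
\end{lemma}

\begin{proof}
Comparing Euler factors, we take $h$ to be multiplicative with
\[
h(p^k)=\sum_{i+j=k}g(p^i)\frac{(-f(p))^j}{j!}.
\]
Thus $h(p)=g(p)$ for $p\le z$ and $h(p)=0$ for $p>z$. Also
\begin{align*}
\sum_{k\ge2}\frac{k|h(p^k)|}{p^k}
&\le\sum_{i+j\ge2}\frac{i+j}{j!}\,\frac{|g(p^i)|}{p^i}\Bigl(\frac{|g(p)|}{p}\Bigr)^j\\
&\ll\frac{|g(p)|^2}{p^2}+\sum_{i\ge2}\frac{i|g(p^i)|}{p^i},
\end{align*}
where the two terms come from $i\le1$ and $i\ge2$, and we have used that $|g(p)|/p$ is bounded. After multiplication by $\log p$, the right-hand side has a bounded sum over $p$. So, with $q$ running through all prime powers,
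\[
\sum_d\frac{|h(d)|}{d}\le\exp\Bigl(\sum_q\frac{|h(q)|}{q}\Bigr)\ll P(z)\ll\ell^\beta,
\qquad \sum_q\frac{|h(q)|\log q}{q}\ll\ell.
\]
Since $\log d=\sum_{q\|d}\log q$, the sum $\sum_d|h(d)|(\log d)/d$ is at most the product of the two sums just estimated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With $w$ as in Lemma \ref{initial}, we have $\log x/\log w\le z^{1/c}$. So $[\log w,\log x]$ is covered by $O(\ell)$ intervals $[U/2,U]$. Apply Lemma \ref{block} to each of them, and \eqref{trivial} to $[0,\log w]$:
\[
\int_0^{\log x}|m(u)|\,du\ll P(w)+\ell^{\beta+2}P/z\ll\ell^{\beta+2}P/z.
\]
A second use of Lemma \ref{equation}, now with the bound $K\ll\ell$ alone, gives
\[
u\,m(u)\ll\ell^{\beta+3}P/z,\qquad 0\le u\le\log x.
\]
For $0\le u\le1$ we also have $m(u)=e^{-u}\le P(w)\ll P/z$. Therefore
\[
M(y)\ll\frac{y}{\log(ey)}\,\frac{\ell^{\beta+3}P}{z},\qquad 1\le y\le x.
\]
As $\log x\le\log(ed)\log(ex/d)$ for $1\le d\le x$, Lemma \ref{convolution} yields
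\begin{align*}
\sum_{n\le x}g(n)=\sum_{d\le x}h(d)M(x/d)
&\ll\frac{x}{\log x}\,\frac{\ell^{\beta+3}P}{z}\sum_{d\le x}\frac{|h(d)|\log(ed)}{d}\\
&\ll\frac{x}{\log x}\,\frac{\ell^{2\beta+4}P}{z}.\qedhere
\end{align*}
\end{proof}

\noindent\emph{Remarks}. The same proof works if, in \eqref{lower}, in $\lambda$ and in the products, $|g(p)|$ is replaced by any $r(p)$ with $|g(p)|\le r(p)\le\beta$. The choice $r(p)=1$, $Y=3/2$ gives a quantitative form of Hal\'asz's theorem for the unit disc. The cost of the simplification is the power of $\log z$: in that case we obtain the term $(1+\lambda)^6e^{-\lambda}$, whereas $(1+\lambda)e^{-\lambda}$ is known and is sharp \cite{GS,GHS1}. The class of functions \eqref{upper} is the one studied by Tenenbaum \cite{Ten}. What we offer as new is the proof, and we claim no priority for exponents better than those in \eqref{EKbound}.

Elliott and Kish also state a version for functions unbounded on the primes \cite[Theorem 5]{EK}. It follows from the next result, which dispenses with their condition on $\sum|g(p)|^{1+\delta}/p$.

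\begin{theorem}\label{unbounded}
Fix $0<\delta<1$. In Theorem \ref{main}, the following three conditions may be assumed in place of $|g(p)|\le\beta$:
\begin{enumerate}
\item[(a)] $g(p)\ll p^{1/2-\delta}$;
\item[(b)] $\sum_{X-y<p\le X}|g(p)|\log p\ll y$ for $X\ge1$ and $X^{1-\delta}\le y\le X$;
\item[(c)] $\sum_{p\le X}|g(p)|/p\le\beta\log\log X+O(1)$ for $X\ge2$.
\end{enumerate}
The implied constant then depends also on $\delta$ and on the constants in these conditions.
\end{theorem}

\begin{proof}
In the definition of $f$, discard the primes up to $Z=(z+1)^{1/\delta}$. If $(v,v+v/z]$ contains a prime greater than $Z$, then $X=v+v/z$ and $y=v/z$ satisfy $y=X/(z+1)\ge X^{1-\delta}$. So (b) replaces Lemma \ref{binomial} in the proof of Lemma \ref{equation}. Elsewhere the bound on $g(p)$ is needed only for the estimates
\begin{gather*}
\frac{|g(p)|}{p}\ll1,\qquad \sum_p\frac{|g(p)|^2\log p}{p^2}\ll1,\\
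\sum_p\frac{|g(p)|}{p\log p}\ll1,\qquad \sum_{p\le Z}\frac{|g(p)|\log p}{p}\ll\ell,\qquad P(Z)\ll\ell^\beta.
\end{gather*}
The first two follow from (a), the next two from the case $y=X$ of (b) by partial summation, and the last from (c).
\end{proof}


\section{Automorphic Forms}\label{sec3}

Let $g(n)=\operatorname{sgn}a_n$ as in the introduction, and let $S(x)$ count the $n\le x$ with $a_n\ne0$. For this application only, we quote three facts from \cite{EK}, found in \S1 and in the proofs of Theorems 6 and 7 there. Condition \eqref{lower} holds with $c=1/2$ and $Y=3/2$; we have
\[
S(x)\gg\frac{x}{\log x}\prod_{p\le x}\Bigl(1+\frac{|g(p)|}{p}\Bigr);
\]
and for $T=(\log x)^4$ we have $\lambda\ge\frac{1}{8000}\log\log x-O(1)$.

In Theorem \ref{main} we may therefore take $\beta=1$, with $z\gg(\log x)^{1/8000}$ and $\log z\ll\log\log x$. The number of negative $a_n$ with $n\le x$ is half of $S(x)-\sum_{n\le x}g(n)$, so
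\[
\frac{1}{S(x)}\sum_{\substack{n\le x\\ a_n<0}}1
=\frac12+O\Bigl(\frac{(\log\log x)^6}{(\log x)^{1/8000}}\Bigr),\qquad x\ge3,
\]
with an implied constant depending on the form. This recovers \cite[Theorem 7]{EK}, where the error term is $O((\log x)^{-1/24000})$.


\end{document}
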